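\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Exp}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\sO}{\mathrm O}
\newcommand{\sS}{\mathrm S}
\newcommand{\su}{\mathrm u}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\mm}{\mathsf m}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{\bf Monotone subsequences of involutions\\ by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
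We give an elementary proof of the limit theorems of Baik and Rains for the
longest monotone subsequences of random involutions and signed involutions.
It covers the three Tracy--Widom limits, both interpolating families, the
Gaussian regime and the second rows, each with convergence of all moments.
We start from the same exact formulae as the original proof. The
steepest descent analysis is replaced by two applications of the maximum
principle to the discrete Painlev\'e II equation, one with an exponential
and one with a cosine.
\end{abstract}

\section{Introduction}

\subsection*{Random involutions}

The Robinson--Schensted correspondence attaches to a permutation a Young
diagram $\lambda$, whose first row and first column are the lengths of the
longest increasing and decreasing subsequences. In 1999, Baik, Deift and
Johansson \cite{BDJ} showed that for a uniform permutation the first row
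fluctuates like the largest eigenvalue of a GUE matrix \cite{TW1}. Baik and
Rains \cite{BR2} then treated involutions, where the answer depends on the
number of fixed points. With $n$ two-cycles and $[\alpha\sqrt{2n}]$ fixed
points, the first row has the GSE law of \cite{TW2} in the limit if
$\alpha<1$, the GOE law if $\alpha=1$, and a normal law if $\alpha>1$. A
one-parameter family of distributions appears when $\alpha-1$ is of order
$n^{-1/6}$, and there is a parallel picture for signed involutions. The
purpose of this paper is to prove these results by real-variable arguments.

\begin{defn}
Let $S_{n,m}$ be the set of involutions with $n$ two-cycles and $m$ fixed
points. Let $S^\su_{n,m,m'}$ be the set of involutions $\pi$ of
$\{\pm1,\dots,\pm(2n+m+m')\}$ with $\pi(-x)=-\pi(x)$ which fix $2m$ points
and negate $2m'$ points. Both sets carry the uniform measure. We write
$L^{\sO,(k)}_{n,m}$ and $L^{\sS,(k)}_{n,m}$ for the lengths of the $k$th row
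and the $k$th column of $\lambda$ on $S_{n,m}$, and $L^{\su,(k)}_{n,m,m'}$
for the length of the $k$th row on $S^\su_{n,m,m'}$. The index $k=1$ is
omitted.
\end{defn}

The proof in \cite{BR2} begins with identities from \cite{BR1}, which express
the Poissonized distributions through the monic polynomials $\pi_k$
orthogonal on the unit circle for the weight $e^{t(z+1/z)}$. Its main work is
a Riemann--Hilbert analysis of $\pi_k$ in several regimes, with
$g$-functions and with Airy and Painlev\'e parametrices. Later proofs go
through correlation kernels. Borodin and Forrester \cite{BF} obtained the
fixed-point-free cases from a hard-to-soft edge transition (see also
Bornemann \cite{Bo}), and Forrester, Nagao and Rains \cite{FNR} obtained the
transition regime from skew orthogonal polynomials. The lattice analogues are
treated in \cite{BBCS,BBNV} by steepest descent for Fredholm Pfaffians.
These methods give further information, such as joint laws of rows or
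correction terms, which we do not pursue. They require the asymptotics of a
kernel, and then a separate argument to reach the Painlev\'e form of the
limit.

\subsection*{The maximum principle}

All the distributions in question are built from the single sequence
$a_k=(-1)^k\pi_k(0)$. It satisfies the discrete Painlev\'e II equation
\begin{equation}\label{dP}
  a_{k+1}+a_{k-1}=\frac kt\,\frac{a_k}{1-a_k^2}\quad(k\ge1),\qquad a_0=1,
\end{equation}
and it is positive, because $a_k$ is a positive multiple of a probability.
At a maximum of $e^{sk}a_k$ the left side of \eqref{dP} is at most
$2a_k\cosh s$, and so $a_k^2\le1-k/(2t\cosh s)$ there. Comparison with a
cosine gives a matching lower bound. These two inequalities show that the
rescaled sequence is precompact, and that each limit point satisfies the
boundary conditions which characterize the Hastings--McLeod solution of
Painlev\'e II. They also give the tail bounds needed for moments. The
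dependence on the fixed points then comes from the Szeg\H o recurrence, both
in the transition regime and in the Gaussian regime. No kernel, Fredholm
determinant or saddle point is used.

Equation \eqref{dP} and its formal continuum limit are due to Periwal and
Shevitz \cite{PS}; see \cite{TW3} for the link with increasing subsequences.
Pr\"ahofer and Spohn \cite{PrS} used it together with the Szeg\H o recurrence
to derive the differential equations for the scaling functions of
polynuclear growth. The closest work in spirit that we know is that of Duits
and Holcomb \cite{DH}. They prove a continuum limit of \eqref{dP} without
Riemann--Hilbert methods, for a different solution on a finite interval, by
applying the Newton--Kantorovich theorem to an approximate solution.
Comparison with exponentials and cosines is of course classical in Sturm
theory. Our de-Poissonization is Johansson's monotonicity argument \cite{Jo}.

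Apart from textbook facts we use two results. One is the collection of exact
identities from \cite{BR1} in Theorem \ref{exact}, all of which concern a
fixed value of $t$. The other is the theorem of Hastings and McLeod
\cite{HM}, which is needed already to define the limits. The Lax equation of
Painlev\'e II is quoted only to match our formulae for the limits with the
printed ones (Lemma \ref{dict}). No estimate from \cite{BDJ} or \cite{BR2} is
used.

\medskip
Section \ref{s:dist} introduces the limiting distributions and Section
\ref{s:res} states the theorems. The exact formulae are in Section
\ref{s:poi}, the estimates for the polynomials in Section \ref{s:op}, and the
de-Poissonization in Section \ref{s:dep}. The theorems are proved in Sections
\ref{s:pf}--\ref{s:big}. Section \ref{s:max} contains the maximum principle
argument, and can be read directly after Lemma \ref{pos}.

\medskip\noindent{\bf Notational remarks.}
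The letters $\sO,\sS,\su$ stand for the three box symbols of \cite{BR2}, and
our $q$ is $-u$ there. Positive constants $C,c$ may change from line to line
and do not depend on $t,k,l,x$. Estimates involving them are asserted for
large $t$.

\section{Limiting distribution functions}\label{s:dist}

Hastings and McLeod \cite{HM} proved that the problem
\begin{equation}\label{HM}
  q''=xq+2q^3\ \text{ on }\R,\qquad q(+\infty)=0,\qquad
  q(x)\sim\sqrt{-x/2}\ \text{ as }x\to-\infty
\end{equation}
has exactly one solution, and that $q(x)\sim\Ai(x)$ as $x\to+\infty$.

\begin{defn}
Put
\[
  F(x)=\exp\Bigl(-\frac12\int_x^\infty(y-x)q(y)^2dy\Bigr),\qquad
  E(x)=\exp\Bigl(-\frac12\int_x^\infty q(y)\,dy\Bigr).
\]
The Tracy--Widom distributions are $F_1=FE$, $F_2=F^2$ and
$F_4=F(E^{-1}+E)/2$.
\end{defn}

For $w\in\R$ let $\phi(x)=\frac83w^3-2wx$. Since $qe^{\pm\phi}$ is integrable
at $+\infty$, the Volterra system
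\begin{equation}\label{vol}
  h_\pm(x)=1-\int_x^\infty q(y)e^{\pm\phi(y)}h_\mp(y)\,dy
\end{equation}
has a unique continuous solution bounded at $+\infty$.

\begin{defn}
Let $f(x;w)=h_+(x)$ and $g(x;w)=e^{\phi(x)}h_-(x)$. Let $(f,g)=(1,0)$ for
$w=+\infty$, and $(f,g)=(0,0)$ for $w=-\infty$. Put
\begin{equation}\label{cross}
  F^\sO(x;w)=\tfrac12F\bigl[(f+g)E^{-1}+(f-g)E\bigr],\qquad
  F^\su(x;w)=F^2f .
\end{equation}
\end{defn}

At $w=0$ we have $f=g=E^2$. Hence the pair $(F^\sO,F^\su)$ equals
$(F_4,F_2)$, $(F_1,F_1^2)$, $(0,0)$ at $w=+\infty$, $0$, $-\infty$
respectively.

In \cite{BR2} the same functions are written through the Riemann--Hilbert
problem of Painlev\'e II. Let $\theta=\frac43z^3+xz$, and let $\mm(z;x)$ be
analytic off $\R$ and normalized to $I$ at infinity, with
\[
  \mm_+=\mm_-\begin{pmatrix}1&-e^{-2i\theta}\\e^{2i\theta}&0\end{pmatrix}
  \quad\text{on }\R,
\]
where $\mm_+$ is the limit from below. It is classical \cite{FN,FIKN} that
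$\mm$ satisfies the Lax equation
$\partial_x\mm=iz[\mm,\sigma_3]-q\sigma_1\mm$, with the Pauli matrices
$\sigma_1,\sigma_3$. The definition in \cite{BR2} is \eqref{cross} with the
following expressions for $f$ and $g$.

\begin{lem}\label{dict}
At $z=-iw$, we have $(f,g)=(\mm_{22},-\mm_{12})$ if $w>0$, and
$(f,g)=e^\phi(-\mm_{21},\mm_{11})$ if $w<0$.
\end{lem}

\begin{proof}
The jump is entire, so $\mm_\pm$ extend to entire functions. As
$-2i\theta(-iw)=\phi$, both expressions equal $(\mm_{+,22},-\mm_{+,12})$. By
the Lax equation, the pair $(\mm_{+,22},-e^{-\phi}\mm_{+,12})$ solves the
differentiated form of \eqref{vol}. It remains to see that it tends to
$(1,1)$ as $x\to+\infty$. Fix $b>|w|$. Let $M=\mm$ for
$|\operatorname{Im}z|>b$, and
\[
  M=\mm_+\begin{pmatrix}1&e^{-2i\theta}\\0&1\end{pmatrix}
   =\mm_-\begin{pmatrix}1&0\\e^{2i\theta}&1\end{pmatrix}
  \quad\text{for }|\operatorname{Im}z|<b .
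\]
On each line $\operatorname{Im}z=\pm b$ the jump of $M$ differs from $I$ in
one entry, of modulus $\exp(\frac83b^3-2bx-8b(\operatorname{Re}z)^2)$. The
Neumann series gives $M(-iw)=I+O(e^{-2bx})$. Our pair is
$(M_{22}-e^\phi M_{21},\,M_{11}-e^{-\phi}M_{12})$, which tends to $(1,1)$.
\end{proof}

\section{Statement of results}\label{s:res}

We write $\xi_n\Rightarrow H$ if $\xi_n$ converges in law to the distribution
function $H$ and every moment of $\xi_n$ converges to that of $H$.

\subsection{Involutions with a prescribed number of fixed points}

Define
\[
  \chi^{\sO}_{n,m}=\frac{L^{\sO}_{n,m}-2\sqrt{2n+m}}{(2n+m)^{1/6}},\qquad
  \chi^{\su}_{n,m,m'}=\frac{L^{\su}_{n,m,m'}-2\sqrt{4n+2m+2m'}}
  {2^{2/3}(4n+2m+2m')^{1/6}},
\]
and define $\chi^\sS_{n,m}$ like $\chi^\sO_{n,m}$. In the theorems below
$n\to\infty$, and $m,m'$ are arbitrary sequences of size $O(\sqrt n)$. We put
\[
  n=\kappa t^2,\qquad \kappa=\tfrac12\ \text{ for involutions},\qquad
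  \kappa=1\ \text{ for signed involutions}.
\]

\begin{thm}\label{main}
We have $\chi^\sS_{n,m}\Rightarrow F_1$. If
$(t-m)/(2t^{2/3})\to w\in(-\infty,+\infty]$, then
\[
  \chi^\sO_{n,m}\Rightarrow F^\sO(\cdot\,;w),\qquad
  \chi^\su_{n,m,m'}\Rightarrow F^\su(\cdot\,;w).
\]
If $w=-\infty$, the distribution functions of these two variables tend to $0$
pointwise.
\end{thm}

The choice $m=[\alpha t]$ gives $w=+\infty,0,-\infty$ for $\alpha<1$,
$\alpha=1$, $\alpha>1$, and $m=[t-2wt^{2/3}]$ gives the transition. Thus
Theorem \ref{main} contains Theorems 3.1--3.3 of \cite{BR2}. The next
statement contains Theorem 9.2 there.

\begin{thm}\label{gauss}
Let $m/t\to\alpha>1$, and let $\Phi$ be the standard normal distribution. If
$L$ is $L^\sO_{n,m}$ or $\frac12L^\su_{n,m,m'}$, then
\[
  \frac{L-m-t^2/m}{\sqrt{(\alpha^{-1}-\alpha^{-3})t}}\Rightarrow\Phi .
\]
\end{thm}

\subsection{Second rows}

A superscript $(2)$ on $\chi$ indicates the second row or column, scaled like
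the first.

\begin{thm}\label{second}
We have $\chi^{\sO,(2)}_{n,m}\Rightarrow F_4$,
$\chi^{\sS,(2)}_{n,m}\Rightarrow F_4$ and
$\chi^{\su,(2)}_{n,m,m'}\Rightarrow F_2$.
\end{thm}

\subsection{General involutions}

\begin{thm}\label{general}
Let $K\to\infty$. For a uniform involution of $K$ letters,
\[
  \frac{\lambda_1-2\sqrt K}{K^{1/6}}\Rightarrow F_1,\qquad
  \frac{\lambda_2-2\sqrt K}{K^{1/6}}\Rightarrow F_4 .
\]
For a uniform signed involution of $\{\pm1,\dots,\pm K\}$,
\[
  \frac{\lambda_1-2\sqrt{2K}}{2^{2/3}(2K)^{1/6}}\Rightarrow F_1^2,\qquad
  \frac{\lambda_2-2\sqrt{2K}}{2^{2/3}(2K)^{1/6}}\Rightarrow F_2 .
\]
\end{thm}

Theorems \ref{second} and \ref{general} contain Theorems 3.4--3.6 of
\cite{BR2}.

\section{Poisson generating functions}\label{s:poi}

Fix $t>0$ and $\alpha,\beta\ge0$. Let $\cN,\cM,\cM'$ be independent Poisson
variables with means $\kappa t^2,\alpha t,\beta t$, and set
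\[
  P^\sO_l(t;\alpha)=\Pr\bigl(L^\sO_{\cN,\cM}\le l\bigr),\qquad
  P^\su_l(t;\alpha)=\Pr\bigl(L^\su_{\cN,\cM,\cM'}\le2l+1\bigr).
\]
The second is the distribution function of $[L^\su/2]$; by \eqref{Pu} below
it does not depend on $\beta$.

Let $\pi_k$ be the monic orthogonal polynomials for the inner product
\[
  \langle p,r\rangle=\oint_{|z|=1}p(z)r(1/z)\,e^{t(z+1/z)}\frac{dz}{2\pi iz}
\]
on real Laurent polynomials. Put $N_k=\langle\pi_k,\pi_k\rangle$,
$\pi_k^*(z)=z^k\pi_k(1/z)$ and $a_k=(-1)^k\pi_k(0)$. We recall the
Szeg\H o recurrence \cite[Chapter 11]{Sz}:
\begin{equation}\label{szego}
  \pi_k=z\pi_{k-1}+\pi_k(0)\pi^*_{k-1},\qquad
  \pi^*_k=\pi^*_{k-1}+\pi_k(0)z\pi_{k-1},\qquad N_k=(1-a_k^2)N_{k-1}.
\end{equation}
Define
\[
  f_k(\alpha)=e^{-\alpha t}\pi_k^*(-\alpha),\quad
  g_k(\alpha)=(-1)^{k-1}\alpha e^{-\alpha t}\pi_{k-1}(-\alpha),\quad
  \omega_k(\alpha)=\alpha^ke^{-t(\alpha-1/\alpha)} .
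\]
For $k\ge1$, \eqref{szego} and the definition of $\pi^*_{k-1}$ give
\begin{equation}\label{rec}
  f_k=f_{k-1}+a_kg_k,\qquad g_{k+1}=\alpha(g_k+a_kf_{k-1}),\qquad
  g_k(\alpha)=\omega_k(\alpha)f_{k-1}(1/\alpha),
\end{equation}
the last for $\alpha>0$. Finally, with $O^\pm(l)$ the two components of the
orthogonal group, introduce the Haar averages
\[
  G_l=e^{-t^2}\,\Exp_{U\in U(l)}|e^{t\Tr U}|^2,\qquad
  T_l^\pm=e^{-t^2/2}\,\Exp_{U\in O^\pm(l)}e^{t\Tr U}.
\]

\begin{thm}[{\cite[Theorems 2.3, 2.6, 5.8 and Corollaries 2.4, 4.3, 5.12]{BR1}}]
\label{exact}
For fixed $t$, both $G_l$ and $T_l^\pm$ tend to $1$ as $l\to\infty$. For
$l\ge0$,
\begin{gather}
  P^\su_l(t;\alpha)=G_lf_l(\alpha),\qquad
  \Pr\bigl(L^{\su,(2)}_{\cN,\cM,\cM'}\le2l+1\bigr)=G_l,\label{Pu}\\
  G_{l+1}=N_lG_l,\qquad T^+_{l+1}T^-_{l+1}=G_l,\qquad
  P^\sO_l(t;1)=T^-_{l+1},\label{GT}
\end{gather}
and for $l\ge1$,
\begin{equation}\label{PO}
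  P^\sO_l(t;\alpha)=\tfrac12\bigl[(f_{l-1}+g_l)T_l^++(f_{l-1}-g_l)T_l^-\bigr],
  \qquad T^\pm_{l+2}=\frac{N_l}{1\pm a_l}\,T_l^\pm .
\end{equation}
\end{thm}

In particular $N_l\to1$, so $N_l^{-1}=\prod_{k>l}(1-a_k^2)$. It follows that
\begin{equation}\label{prod}
  G_l=\prod_{k>l}(1-a_k^2)^{k-l},\qquad
  T_l^\pm=\prod_{j\ge0}\frac{1\pm a_{l+2j}}{N_{l+2j}}
  =G_{l-1}^{1/2}e^{\pm\Theta_l},\qquad
  \Theta_l:=\sum_{j\ge0}\artanh a_{l+2j},
\end{equation}
and \eqref{PO} becomes
\begin{equation}\label{PO2}
  P^\sO_l(t;\alpha)=G_{l-1}^{1/2}
  \bigl(f_{l-1}\cosh\Theta_l+g_l\sinh\Theta_l\bigr).
\end{equation}

\begin{lem}\label{pos}
For $l\ge1$ and $\alpha\ge0$ we have $0<a_l<1$ and $g_l\ge0$. The sequence
$f_l$ is positive and increases to $1$.
\end{lem}

\begin{proof}
Expanding the first identity of \eqref{Pu} in $\alpha$ gives
\begin{equation}\label{coef}
  \pi_l^*(-\alpha)=\sum_{m\ge0}c_{l,m}\frac{(\alpha t)^m}{m!},\qquad
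  G_lc_{l,m}=\Pr\bigl(L^\su_{\cN,m,0}\le2l+1\bigr).
\end{equation}
So $c_{l,m}\ge0$, and $c_{l,l}>0$ because $\cN=0$ has positive probability.
The coefficient of $\alpha^l$ is $a_l$, whence $a_l>0$; and $a_l<1$ since
$N_l>0$. Thus $f_l>0$ and $g_l\ge0$, and $f_l$ is nondecreasing by
\eqref{rec}. Its limit is $1$ by \eqref{Pu}.
\end{proof}

The remaining statistics reduce exactly to first rows. Write $X\approx Y$ if
$[X/2]$ and $[Y/2]$ have the same law. The argument below, by Pieri's rule,
is of the kind used in \cite[Section 5]{BR1}.

\begin{lem}\label{reduce}
For all $n,m,m'$,
\begin{gather*}
  L^\su_{n,m,m'}\approx L^\su_{n,m,0},\qquad
  L^{\su,(2)}_{n,m,m'}\approx L^\su_{n,0,0},\\
  L^\sS_{n,m}\approx L^\sS_{n,0},\qquad
  L^{\sO,(2)}_{n,m}\approx L^\sO_{n,0},\qquad
  L^{\sS,(2)}_{n,m}\approx L^\sO_{n,0}.
\end{gather*}
Moreover $L^\sS_{\cN,0}\approx L^\sO_{\cN,\cM}$ when $\alpha=1$.
\end{lem}

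\begin{proof}
The first line follows by comparing coefficients in \eqref{Pu}.

Let $d_\lambda$ count the standard tableaux of shape $\lambda$, and put
$s_\lambda=d_\lambda t^{|\lambda|}/|\lambda|!$. There are $d_\lambda$
involutions of shape $\lambda$, and each has as many fixed points as
$\lambda$ has odd columns \cite[5.1.4]{Kn}. If this number is $m$, then
$\lambda$ has probability $e^{-\alpha t-t^2/2}\alpha^ms_\lambda$ in the
Poisson model. Pieri's rule says that $s_\nu t^m/m!=\sum s_\lambda$, summed
over the $\lambda$ obtained from $\nu$ by adding $m$ boxes in distinct
columns. Let $\nu$ be obtained from $\lambda$ by deleting a box from each odd
column. On $S_{n,m}$ the law of $\nu$ is then proportional to $d_\nu$,
whatever $m$ is. Now $\lambda_2=\nu_2=\nu_1$, and the columns satisfy
$[\lambda_i'/2]=\nu_i'/2$. This proves the claims on $L^\sS_{n,m}$ and
$L^{\sO,(2)}_{n,m}$, and reduces the one on $L^{\sS,(2)}_{n,m}$ to $m=0$. The
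final assertion follows too, since for $\alpha=1$ the law of $\lambda$ is
invariant under transposition.

Let $A=\sum s_\nu$ over the $\nu$ with even columns and $\nu_2'\le2l$. Let
$B=\sum s_\nu$ over the $\nu$ whose first column is odd and longer than $2l$,
and whose other columns are even and at most $2l$. By Pieri's rule,
\[
  e^tA=\sum_{\lambda_2'\le2l+1}s_\lambda,\qquad
  e^tB=\sum_{\lambda_2'\le2l+1\le\lambda_1'}s_\lambda .
\]
Subtracting and transposing, $e^{-t^2/2}(A-B)=P^\sO_{2l}(t;1)=T^-_{2l+1}$.
Here $A$ is even in $t$ and $B$ is odd, while $t\mapsto-t$ exchanges
$T^\pm_{2l+1}$, as one sees from $U\mapsto-U$. Taking even parts,
\[
  \Pr\bigl(L^{\sS,(2)}_{\cN,0}\le2l+1\bigr)=e^{-t^2/2}A
  =\tfrac12(T^+_{2l+1}+T^-_{2l+1})=P^\sO_{2l+1}(t;0),
\]
and we compare coefficients once more.
\end{proof}

\section{Asymptotics of orthogonal polynomials}\label{s:op}

From now on
\[
  \eps=t^{-1/3},\qquad x_k=\eps(k-2t).
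\]
The following proposition is proved in Section \ref{s:max}.

\begin{prop}\label{key}
Let $t\ge1$.
\begin{enumerate}
\item[(i)] For $k>2t$ we have $a_k\le(2t/k)\,a_{k-1}$.
\item[(ii)] For all $k\ge0$ and $0<\sigma\le1/\eps$,
\begin{equation}\label{bar}
  \frac{-x_k-3}2\le\Bigl(\frac{a_k}\eps\Bigr)^2\le
  \frac{e^{4\sigma^3-2\sigma x_k}}{4e\sigma}.
\end{equation}
\item[(iii)] If $t\to\infty$ and $x_k\to x$, then $a_k/\eps\to q(x)$.
\end{enumerate}
\end{prop}

In particular, for every fixed $\sigma>0$,
\begin{equation}\label{dom}
  a_k\le C_\sigma\,\eps\,e^{-\sigma x_k}\qquad(k\ge0).
\end{equation}

\begin{cor}\label{dets}
If $t\to\infty$ and $x_l\to x$, then $G_l\to F(x)^2$ and
$T_l^\pm\to F(x)E(x)^{\mp1}$. Moreover, for $l\ge1$,
\[
  1-G_l\le Ce^{-x_l}\quad(x_l\ge0),\qquad
  G_l,\ T_l^+\le Ce^{x_l}\quad(x_l\le-1).
\]
\end{cor}

\begin{proof}
If $x_l$ is bounded below, then $\sup_{k\ge l}a_k=O(\eps)$. By \eqref{prod},
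$-\log G_l$ and $\Theta_l$ are then $1+O(\eps^2)$ times the Riemann sums
\[
  \eps\sum_{k>l}(x_k-x_l)(a_k/\eps)^2,\qquad
  \eps\sum_{j\ge0}a_{l+2j}/\eps .
\]
The limits and the first bound follow from Proposition \ref{key}(iii),
\eqref{dom} and dominated convergence.

Now let $X=-x_l\ge1$. The first Riemann sum is always at most $-\log G_l$, so
the lower bound in \eqref{bar} gives $G_l\le Ce^{-cX^3}$. The upper bound with
$\sigma=1/X$ gives $\sum_{k\ge l}a_k\le CX^{3/2}$. Since $N_k$ decreases, the
product in \eqref{prod} yields
$T_l^+\le G_l^{1/2}\exp\sum_{k\ge l}a_k\le Ce^{-cX^3}$.
\end{proof}

\begin{prop}\label{poly}
Write $\alpha=e^{-2\eps w_t}$, with $w_t=+\infty$ if $\alpha=0$. Suppose that
$t\to\infty$ and $w_t\to w\in[-\infty,+\infty]$. If $x_l\to x$, then
\[
  f_l(\alpha)\to f(x;w),\qquad g_l(\alpha)\to g(x;w).
\]
If $w>-\infty$, then also $1-f_l(\alpha)\le Ce^{-x_l}$ for all $l$ with
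$x_l\ge0$.
\end{prop}

\begin{proof}
For $\alpha>0$ we have $\omega_k(1/\alpha)=1/\omega_k(\alpha)$ and
\begin{equation}\label{omega}
  \log\omega_k(\alpha)=-2w_tx_k+2t\bigl(\sinh(2\eps w_t)-2\eps w_t\bigr).
\end{equation}
Let $w$ be finite. The last term of \eqref{omega} tends to $\frac83w^3$. By
\eqref{rec} and Lemma \ref{pos},
\[
  f_l(\alpha^{\pm1})=1-\sum_{k>l}a_k\,\omega_k(\alpha)^{\pm1}
  f_{k-1}(\alpha^{\mp1}).
\]
On any half-line $x_k\ge-X$ the terms are at most $C\eps e^{-x_k}$, by
\eqref{dom} with $\sigma=2|w|+2$. This gives the tail bound. It also shows
that $f_l(\alpha^{\pm1})\in[0,1]$ are uniformly Lipschitz functions of $x_l$
on such half-lines. By dominated convergence every subsequential limit solves
\eqref{vol}, so the pair converges to $(h_+,h_-)$. The last identity of
\eqref{rec} gives the limit of $g_l$.

Let $w=+\infty$. Iterate the second identity of \eqref{rec}, using $f_j\le1$
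and $g_1\le\alpha a_0$. With $\sigma=1$ in \eqref{dom} we get, whenever
$w_t\ge1$,
\begin{equation}\label{small}
  g_k\le\sum_{j<k}\alpha^{k-j}a_j
  \le C\eps e^{-x_k}\sum_{i\ge1}e^{-i\eps(2w_t-1)}\le\frac{Ce^{-x_k}}{w_t},
  \qquad 1-f_l=\sum_{k>l}a_kg_k\le\frac{Ce^{-2x_l}}{w_t}.
\end{equation}

Let $w=-\infty$. The last term of \eqref{omega} is at most $\frac83w_t^3$, so
$\omega_l(\alpha)$ and $\omega_{l+1}(\alpha)$ tend to $0$. Now use
$g_l(\alpha)\le\omega_l(\alpha)$ and
$f_l(\alpha)=\omega_{l+1}(\alpha)g_{l+1}(1/\alpha)$, with \eqref{small}
applied to $1/\alpha$.
\end{proof}

\section{De-Poissonization}\label{s:dep}

Call a quantity \emph{negligible} if it is $O(t^{-p})$ for every $p$. We say
that $\xi_t$ converges \emph{strongly} to a continuous distribution function
$H$ if it converges in law and
\[
  \Pr(|\xi_t|>x)\le Ce^{-cx}+\eta_t\qquad(x\ge0)
\]
with $\eta_t$ negligible. This property survives multiplication by $1+o(1)$
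and addition of a uniformly small term. If also $|\xi_t|\le Ct^2$, then all
moments of $|\xi_t|$ are bounded, and so $\xi_t\Rightarrow H$. The variables
in Theorems \ref{main}--\ref{second} obey such a bound, so it is enough to
prove that they converge strongly.

\begin{lem}\label{depo}
Let $L_{n,m}$ be $L^\sO_{n,m}$, $L^\sS_{n,m}$ or $[L^\su_{n,m,0}/2]$. Then
$\Pr(L_{n,m}\le l)$ is nonincreasing in $n$ and $m$.

Let $n=\kappa t^2\to\infty$ and $m=O(t)$, and put
\[
  t_\pm=t\pm t^{1/4},\qquad \mu_\pm=\max(m\pm t^{3/5},0).
\]
Let $L^\pm=L_{\cN_\pm,\cM_\pm}$, where $\cN_\pm$ is Poisson with mean
$\kappa t_\pm^2$, and $\cM_\pm$ is either an independent Poisson variable with
mean $\mu_\pm$ or the constant $m$. Then, uniformly in $l$,
\[
  \Pr(L_{n,m}\le l)\le(1+o(1))\Pr(L^-\le l),\qquad
  \Pr(L_{n,m}>l)\le(1+o(1))\Pr(L^+>l).
\]
Hence if $L^+$ and $L^-$ converge strongly to $H$ under a common centering
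and scaling, then so does $L_{n,m}$.
\end{lem}

\begin{proof}
Take $n$ uniform points in a square, their mirror images in the diagonal, and
$m$ uniform points on the diagonal. Their relative order is a uniform element
of $S_{n,m}$. Adding all mirror images in the other diagonal gives a uniform
element of $S^\su_{n,m,0}$. Extra points cannot shorten a longest monotone
subsequence, which proves the monotonicity. Therefore
\[
  \Pr(L^-\le l)\ge\Pr(\cN_-\le n,\ \cM_-\le m)\,\Pr(L_{n,m}\le l),
\]
and the first factor tends to $1$ by Chebyshev's inequality. The bound with
$L^+$ is symmetric.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{second}}\label{s:pf}

\begin{prop}\label{poisson}
Let $\alpha$ and $w$ be as in Proposition \ref{poly}, let $*$ be $\sO$ or
$\su$, and let $\Lambda$ have the distribution function $P^*_l(t;\alpha)$.
Then $\Pr(\eps(\Lambda-2t)\le x)\to F^*(x;w)$ for every $x$. If $w>-\infty$,
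the limit is a distribution function and the convergence is strong.
\end{prop}

\begin{proof}
For the limit, insert Corollary \ref{dets} and Proposition \ref{poly} into
\eqref{Pu} and \eqref{PO}. By \eqref{Pu} and \eqref{PO2},
$P_l^*\ge G_{l-1}f_{l-1}$, which is at least $1-Ce^{-x_l}$ for $x_l\ge1$ when
$w>-\infty$. For the lower tail, $P^\su_l\le G_l$, and
$P^\sO_l(t;\alpha)\le P_l^\sO(t;0)\le T_l^+$ by monotonicity in $m$. Both are
at most $Ce^{x_l}$ for $x_l\le-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $m,m'=O(t)$, we may replace $\chi^\sO$ and $\chi^\sS$ by $\eps(L-2t)$,
and $\chi^\su$ by $\eps([L^\su/2]-2t)$. By Lemma \ref{reduce} we may then
take $m'=0$.

Apply Lemma \ref{depo} with Poisson variables $\cM_\pm$, and put
$\alpha_\pm=\mu_\pm/t_\pm$. As $t^{3/5}=o(t^{2/3})$, we have
$\frac12t_\pm^{1/3}(1-\alpha_\pm)\to w$, or equivalently
$-\frac12t_\pm^{1/3}\log\alpha_\pm\to w$. As $t_\pm-t=o(t^{1/3})$,
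Proposition \ref{poisson} applies to both variables $\eps(L^\pm-2t)$. This
settles the cases $\sO$ and $\su$.

For $\sS$, Lemma \ref{reduce} allows us to take $m=0$, and we use Lemma
\ref{depo} with $\cM_\pm=0$. By the last assertion of Lemma \ref{reduce} and
Proposition \ref{poisson} with $\alpha=1$, both $\eps(L^\pm-2t)$ converge
strongly to $F^\sO(\cdot\,;0)=F_1$.
\end{proof}

Theorem \ref{second} follows from Lemma \ref{reduce} and the case $m=m'=0$ of
Theorem \ref{main}, for which $w=+\infty$.

\section{Proof of Theorem \ref{general}}\label{s:gen}

Write $K=2n+r$, where $r=m$ for involutions and $r=m+m'$ for signed
involutions. Since
\[
  |S_{n,m}|=\frac{K!}{2^nn!\,m!},\qquad
  |S^\su_{n,m,m'}|=\frac{K!}{n!\,m!\,m'!},
\]
the law $p$ of $r$ satisfies
\[
  \frac{p(r+2)}{p(r)}=\frac{2\kappa(K-r)}{(r+1)(r+2)} .
\]
This ratio is at least $1+cK^{-1/5}$ for $r\le\sqrt{2\kappa K}-K^{3/10}$, and
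at most $1-cK^{-1/5}$ for $r\ge\sqrt{2\kappa K}+K^{3/10}$. Hence
$|r-\sqrt{2\kappa K}|\le2K^{3/10}$ outside an event of probability
$O(Ke^{-cK^{1/10}})$. In the signed case, $m$ is binomial with parameters
$(r,\frac12)$ given $r$. Hoeffding's inequality gives $|m-r/2|\le K^{3/10}$
outside an event of the same order. These events do not affect any moment,
since $\lambda_1\le2K$.

For all remaining values, $m=t+O(t^{3/5})$ and $m'=O(t)$. Theorem \ref{main}
with $w=0$ and Theorem \ref{second} apply along every sequence of such
values. So the conditional distribution functions and moments converge
uniformly over these values, and averaging completes the proof. \qed

\section{Asymptotics for $\alpha>1$}\label{s:big}

We prove Theorem \ref{gauss}. In this section $\alpha$ denotes the ratio
$m/t$ itself, which converges to a limit greater than $1$, and
\[
  \ell=m+t^2/m=(\alpha+\alpha^{-1})t,\qquad v=\alpha^{-1}-\alpha^{-3}.
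\]
Replacing $t$ by $t_\pm$ moves $\ell$ by $O(t^{1/4})$. By Lemma \ref{reduce}
and Lemma \ref{depo} with $\cM_\pm=m$, it is enough to show that
$(\Lambda-\ell)/\sqrt{vt}$ converges strongly to $\Phi$, where $\Lambda$ is
$L^\sO_{\cN,m}$ or $[L^\su_{\cN,m,0}/2]$. The number of fixed points is not
randomized.

In terms of the coefficients \eqref{coef}, the Szeg\H o recurrence reads
\begin{equation}\label{crec}
  c_{l,m}-c_{l-1,m}=a_l\,\gamma_{l,m}\,c_{l-1,l-m},\qquad
  \gamma_{l,m}:=\frac{m!\,t^{l-2m}}{(l-m)!}\qquad(l\ge m\ge1).
\end{equation}
Also $c_{l,m}=0$ for $l<m$, and $c_{l,m}\to1$ as $l\to\infty$. So
$c_{l,m}=\Pr(X_m\le l)$ for some random variable $X_m$. We first prove the
limit theorem for $X_m$. The factor $a_l$ in \eqref{crec} does not depend on
$m$, and it will cancel.

\medskip\noindent{\bf Localization.}
By \eqref{coef}, $c_{l,k}$ is nonincreasing in $k$, and $f_l(\rho)$ is its
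average over a Poisson variable $k$ of mean $\rho t$. A Poisson variable of
large mean lies on either side of its mean with probability at least
$\frac13$. Thus
\begin{equation}\label{comp}
  c_{l,m}\le3f_l(\alpha),\qquad
  1-c_{l,k}\le3(1-f_l(\rho))\quad(\rho\ge1,\ k\le\rho t).
\end{equation}
For $\rho$ in a compact subset of $(1,\infty)$ and all $k\ge1$, we have
$a_k\omega_k(\rho)\le2$. Indeed, if $k\le2t$ then $\omega_k(\rho)\le1$, since
$2\log\rho\le\rho-1/\rho$. If $k>2t$, then $f_{k-1}(1/\rho)\ge\frac12$ by
\eqref{small}, while $a_k\omega_k(\rho)f_{k-1}(1/\rho)\le1$ by \eqref{rec}.
Taking $\rho=\alpha\exp(\pm t^{-1/2})$, with the sign of $k-\ell$, we get
\[
  f_k(\alpha)-f_{k-1}(\alpha)\le a_k\omega_k(\alpha)
  \le\frac{2\omega_k(\alpha)}{\omega_k(\rho)}\le Ce^{-|k-\ell|/\sqrt t}.
\]
Since $f_0(\alpha)=e^{-m}$, it follows from \eqref{comp} that
$\Pr(|X_m-\ell|>t^{3/5})$ is negligible.

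\medskip\noindent{\bf Laplace transform.}
Fix $s\in\R$, and let $j=[s\sqrt t/\alpha]$ and
$W=\{l:|l-\ell|\le2t^{3/5}\}$. Changing $m$ to $m+j$ moves $\ell$ by
$O(\sqrt t)$, so $\Pr(X_{m+j}\in W)\to1$. For $l\in W$, both $l-m$ and
$l-m-j$ equal $t/\alpha+o(t)$ and so lie in $[0,t]$. Hence $c_{l-1,l-m}$ and
$c_{l-1,l-m-j}$ tend to $1$ uniformly on $W$, by \eqref{comp} with $\rho=1$
and the tail bound in Proposition \ref{poly}. Next, for $|i|\le|j|$,
\[
  \log\frac{\gamma_{l,m+i+1}}{\gamma_{l,m+i}}
  =\log\frac{(m+i+1)(l-m-i)}{t^2}
  =\frac i{\alpha t}+\frac{\alpha(l-\ell-i)}t+O(t^{-4/5}).
\]
Summing over $i$ and using \eqref{crec}, we find, uniformly on $W$,
\[
  \Pr(X_{m+j}=l)=\Pr(X_m=l)\,
  \exp\Bigl(s\,\frac{l-\ell}{\sqrt t}-\frac{vs^2}2+o(1)\Bigr).
\]
Now sum over $l\in W$:
\[
  \Exp\bigl[e^{s(X_m-\ell)/\sqrt t};\,X_m\in W\bigr]=e^{vs^2/2}+o(1).
\]
This holds for every real $s$, and $\Pr(X_m\notin W)$ is negligible. So
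$(X_m-\ell)/\sqrt{vt}$ converges strongly to $\Phi$.

\medskip\noindent{\bf Return to $\Lambda$.}
In the signed case $\Pr(\Lambda\le l)=G_l\Pr(X_m\le l)$. In the other case,
put $g_l=(f_l-f_{l-1})/a_l$ in \eqref{PO2} and compare coefficients:
\[
  \Pr(\Lambda\le l)=G_{l-1}^{1/2}\Bigl(\cosh\Theta_l\,\Pr(X_m<l)
  +\frac{\sinh\Theta_l}{a_l}\,\Pr(X_m=l)\Bigr).
\]
Fix $\delta>0$ with $\ell\ge(2+2\delta)t$. Uniformly for $l\ge(2+\delta)t$,
the quantities $a_l$ and $1-G_{l-1}$ are negligible, and $\Theta_l\le Ca_l$
by Proposition \ref{key}(i). In both cases, therefore,
\[
  \Pr(\Lambda\le l)=\Pr(X_m<l)+O\bigl(\Pr(X_m=l)+\eta_t\bigr)
\]
with $\eta_t$ negligible. The same holds for smaller $l$, where both
distribution functions are negligible by monotonicity. Since
$\max_l\Pr(X_m=l)\to0$, strong convergence passes from $X_m$ to $\Lambda$.
\qed

\begin{rem}
If $m$ is also Poisson, the fluctuation of $m+t^2/m$ adds
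$\alpha(1-\alpha^{-2})^2$ to $v$. The total is $\alpha-\alpha^{-1}$, as in
\cite[Theorem 9.1]{BR2}. For signed involutions these are the variances of
$L^\su/(2\sqrt t)$. Accordingly, the factor $\sqrt2$ in the signed
normalizations in Section 9 of the arXiv version of \cite{BR2} should be $2$.
\end{rem}

\section{The maximum principle for discrete Painlev\'e II}\label{s:max}

It remains to prove Proposition \ref{key}. We use only \eqref{dP} and the
inequalities $0<a_k<1$, $k\ge1$, of Lemma \ref{pos}.

\subsection{The equation}

For completeness we derive \eqref{dP}. Put $b_k=\pi_k(0)$. The derivative of
$z^{-k}\pi_k(z)^2e^{t(z+1/z)}$ has integral zero over the circle, that is,
\[
  \bigl\langle2z\pi_k'-k\pi_k+t(z-z^{-1})\pi_k,\ \pi_k^*\bigr\rangle=0 .
\]
For polynomials $p$ of degree at most $k$, orthogonality gives
$\langle p,\pi_k^*\rangle=p(0)N_k$. So the first two terms contribute
$-kb_kN_k$. By \eqref{szego}, $z\pi_k=\pi_{k+1}-b_{k+1}\pi_k^*$ and
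$\pi_k^*=(1-b_k^2)\pi_{k-1}^*+b_k\pi_k$. Hence
\[
  \langle z\pi_k,\pi_k^*\rangle=-b_{k+1}N_k,\qquad
  \langle z^{-1}\pi_k,\pi_k^*\rangle=\langle\pi_k,z\pi_k^*\rangle
  =\bigl((1-b_k^2)b_{k-1}-b_k^2b_{k+1}\bigr)N_k .
\]
Thus $-kb_k=t(1-b_k^2)(b_{k+1}+b_{k-1})$, which is \eqref{dP}.

\subsection{Proof of (i)}

Let $M_k=\sup_{j\ge k}a_j$. By \eqref{dP}, $M_k\le(2t/k)M_{k-1}$. If $k>2t$
this forces $M_k<M_{k-1}$, so $M_{k-1}=a_{k-1}$, and (i) follows. In
particular $a_k$ decays faster than any exponential.

\subsection{Proof of (ii)}

{\bf Upper bound.} Let $s=\sigma\eps\le1$ and $R=2t\cosh s$. By (i), the
sequence $e^{sj}a_j$ attains its maximum at some $j\ge0$. If $j\ge1$, then
$a_{j+1}+a_{j-1}\le2a_j\cosh s$, and \eqref{dP} gives
\[
  a_j^2\le1-j/R .
\]
This is also true if $j=0$. Since $ye^{-2sy}\le1/(2es)$ for all real $y$, we
obtain for every $k$
\[
  a_k^2\le e^{2s(j-k)}\,\frac{R-j}R\le\frac{e^{2s(R-k)}}{2esR}.
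\]
The upper bound in \eqref{bar} follows from $2t\le R\le2t(1+s^2)$.

\medskip\noindent
{\bf Lower bound.} Given $k$, let $\mu$ be the minimum of
$a_j/\cos(\eps(j-k))$ over the integers $j\ge0$ with $\eps|j-k|<\pi/2$, and
let $j$ attain it. Then $a_k\ge\mu\ge a_j$. If $j\ge1$, then
$a_i\ge\mu\cos(\eps(i-k))$ for $i=j\pm1$; when $i$ is outside the range, this
holds because the cosine is not positive. Adding the two inequalities gives
$a_{j+1}+a_{j-1}\ge2a_j\cos\eps$, so by \eqref{dP}
\[
  j\ge2t(1-a_j^2)\cos\eps .
\]
Again this is also true if $j=0$. Therefore
\[
  2ta_k^2\ge2ta_j^2\cos\eps\ge2t\cos\eps-j
  \ge2t-t\eps^2-k-\frac\pi{2\eps}\ge\frac{-x_k-3}\eps,
\]
which is the lower bound in \eqref{bar}.

\subsection{Proof of (iii)}

Let $q_t$ be the piecewise linear function with $q_t(x_k)=a_k/\eps$. At the
points $x=x_k$, equation \eqref{dP} is exactly
\[
  \frac{q_t(x+\eps)-2q_t(x)+q_t(x-\eps)}{\eps^2}
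  =\frac{xq_t(x)+2q_t(x)^3}{1-\eps^2q_t(x)^2}.
\]
By (ii), $q_t$ is bounded on compact intervals as $t\to\infty$. So are its
second difference quotients, by the equation, and hence so are the first. By
the Arzel\`a--Ascoli theorem, every sequence $t\to\infty$ has a subsequence
along which $q_t$ converges locally uniformly to some $p\ge0$. Summing against
a test function shows that $p''=xp+2p^3$ weakly, and therefore classically.

By \eqref{bar} with $\sigma=1$, we have $p(+\infty)=0$. For $x<0$,
\eqref{bar} with $\sigma=1/(2|x|)$ gives
\[
  |x|-3\le2p(x)^2\le|x|\,e^{1/(2|x|^3)} .
\]
So $p$ solves \eqref{HM}, and $p=q$. This completes the proof of Proposition
\ref{key}. \qed

\begin{rem}
By Gessel's formula, $G_l$ is also the Poissonized distribution function of
the longest increasing subsequence of a uniform permutation
\cite[Theorem 2.5]{BR1}. So this section, Corollary \ref{dets} and the
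argument of Lemma \ref{depo} also prove the theorem of \cite{BDJ}, with
convergence of moments.
\end{rem}

\end{document}
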